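\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{On Banach spaces which embed into $C[0,1]$ in only one way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Lindenstrauss and Pe\l czy\'nski proved that every
$C(K)$-valued operator on a subspace $X$ of $c_0$ extends to any separable
space containing $X$. Equivalently, $X$ has only one position in $C[0,1]$,
up to automorphism. We characterize all separable Banach spaces with this
extension property by an inequality for trees in the dual ball. We deduce
that the Lindenstrauss-Pe\l czy\'nski theorem has a converse for spaces
with no $\ell_1$-spreading model; in particular no infinite-dimensional
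super-reflexive space has the property. There are nevertheless reflexive
examples: every subspace of Tsirelson's space is one.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following result of Lindenstrauss and
Pe\l czy\'nski \cite{LP}:

\begin{Thm}\label{LPth} Let $X$ be isomorphic to a subspace of $c_0$ and
let $Y$ be a separable Banach space containing $X$. Then every bounded
operator from $X$ into a $C(K)$-space has a bounded extension to
$Y$.\end{Thm}

Let us say that a separable space $X$ has the {\it universal extension
property}, (UEP), if it satisfies this conclusion for every separable
$Y\supset X$. These are precisely the spaces which embed into $C[0,1]$ in
only one way (the $\mathcal C$-automorphic spaces of \cite{CM} and
\cite{K3}; see Proposition \ref{auto}). Johnson and Zippin \cite[\S4]{JZ}
asked whether reflexive spaces have (UEP), and Castillo and Moreno
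\cite{CM} raised the case of $\ell_2$. Kalton showed that $\ell_1$ and its
weak$^*$-closed subspaces have (UEP) \cite{K2}, that $c_0(\ell_1)$ has it,
and that $\ell_p$ fails it for $1<p<\infty$ \cite{K3}; see \cite{W} for a
survey. As far as we know, every infinite-dimensional example found so far
contains $c_0$ or $\ell_1$, and those which do not contain $\ell_1$ embed
into $c_0$. This leaves the problem of identifying the spaces with (UEP),
and two test questions. Does Theorem \ref{LPth} have a converse for spaces
not containing $\ell_1$? Can an infinite-dimensional reflexive space have
(UEP)?

We answer all three questions. Theorem \ref{criterion} characterizes (UEP),
for an arbitrary separable space, by an inequality which makes no reference
to superspaces. Using it we show that a space with no $\ell_1$-spreading
model has (UEP) only if it embeds into $c_0$ (Theorem \ref{converse}). Thus
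Kalton's negative result for $\ell_p$ holds for every infinite-dimensional
space of non-trivial type. We then show that Tsirelson's space $T$ and all
its subspaces have (UEP) (Theorem \ref{tsirelson}). So reflexive examples
exist, and the converse of Theorem \ref{LPth} is false if one assumes only
that $X$ contains no copy of $\ell_1$.

The method comes from Kalton's paper \cite{K1}, which develops ideas of
\cite{GKL} and \cite{GKL2}. There, subspaces of $c_0$ are recognized by the
behavior of weak$^*$-null trees of arbitrary countable height, and an
extension property is converted into an estimate along a branch of a tree.
We use that characterization, as well as two devices from its proof:
defining a convex function by an infimum over trees, and centering a tree
by cluster points chosen by transfinite induction. The new feature is that
our trees may also fork, so that several branches have to be followed at
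once. The use of weak$^*$-continuous selections is due to Zippin \cite{Z},
and they are also the main tool in \cite{K2} and \cite{K3}.

\section{Preliminary results}

All spaces are real and all subspaces are closed. Throughout, $X$ is a
separable Banach space and $B$ is the unit ball of $X^*$ with the weak$^*$
topology. If $X\subset Y$, a {\it $\lambda$-selector} is a
weak$^*$-continuous map $\omega:B\to\lambda B_{Y^*}$ with
$\omega(z)|_X=z$ for all $z\in B$. As Zippin observed, a $\lambda$-selector
exists if and only if every operator $U:X\to C(K)$ has an extension to $Y$
of norm at most $\lambda\|U\|$. Indeed, if $\|U\|=1$ one puts
$\tilde Uy(t)=\langle y,\omega(U^*\delta_t)\rangle$; conversely, any
extension of the canonical embedding $X\to C(B)$ defines a selector.

The next proposition is known (\cite{LP}, \cite{CM}, \cite{K3}). We include
its short proof.

\begin{Prop}\label{auto} The following are equivalent:
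\newline (i) $X$ has (UEP).
\newline (ii) If $X_1,X_2\subset C[0,1]$ are isomorphic to $X$ and both
quotients $C[0,1]/X_j$ have non-separable dual, then every isomorphism of
$X_1$ onto $X_2$ extends to an automorphism of $C[0,1]$.
\newline If $X$ does not contain $\ell_1$, the condition on the quotients
holds automatically.\end{Prop}

\begin{proof} Write $C=C[0,1]$. Assume (i), let $u:X_1\to X_2$ be an
isomorphism, and extend $u$ and $u^{-1}$ to operators $U,V$ on $C$. Then
$(f,g)\mapsto(g+Uf,\,f-V(g+Uf))$ is an automorphism of $C\oplus C$ taking
$(x,0)$ to $(ux,0)$ for $x\in X_1$. It remains to find isomorphisms
$C\to C\oplus C$ which act on $X_j$ by $x\mapsto(x,0)$. By Rosenthal's
theorem \cite{R}, the quotient map onto $C/X_j$ is an isomorphism on some
copy of $C$. By Pe\l czy\'nski's theorem \cite{P} we may assume that the
image of this copy is complemented. Hence $C=N\oplus E$ with $X_j\subset N$
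and $E\approx C\approx E\oplus C$, which gives the required isomorphism.

Assume (ii) and let $X\subset Y\subset C$. Embed $X$ in the first summands
of $C\oplus C$ and of $C(B)\oplus C$. Both spaces are isomorphic to $C$ by
Milutin's theorem, so (ii) provides an extension of $X\to C(B)$ to $Y$.

For the last statement, not containing $\ell_1$ is a three-space property,
so $C/X_j$ contains $\ell_1$.\end{proof}

We say that $X$ has an {\it $\ell_1$-spreading model} if there are a
bounded sequence $(x_n)$ in $X$ and $c>0$ with
$\|\sum_{n\in F}a_nx_n\|\ge c\sum_{n\in F}|a_n|$ for all scalars $(a_n)$,
whenever $|F|\le\min F$. A bounded sequence $(x_n)$ is {\it uniformly
weakly null} if
$$\lim_{m\to\infty}\ \sup_{|F|=m}\frac1m\Big\|\sum_{n\in F}x_n\Big\|=0.$$
We need a standard fact, due to Rosenthal (see \cite{BL}, \cite{Me}).

\begin{Lem}\label{uwn} If $X$ has no $\ell_1$-spreading model then every
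weakly null sequence in $X$ has a uniformly weakly null
subsequence.\end{Lem}

\begin{proof} Some subsequence is either norm-null or generates an
unconditional spreading model $(e_i)$. In the second case $(e_i)$ is not
equivalent to the $\ell_1$-basis, so $\|e_1+\cdots+e_k\|/k\to0$. Fix a large
$k$. Apart from a bounded number of elements, any finite set $F$ can be cut
into groups of size $k$ on each of which the average is small.\end{proof}

Finally we recall what we need from \cite{K1}. Order the finite subsets of
$\N$ by writing $a\le b$ when $a$ is an initial segment of $b$. A {\it
tree} is a non-empty family $S$ of such sets which is closed under initial
segments; $a+$ denotes the set of immediate successors of $a$ in $S$, and a
{\it branch} is a maximal chain. The tree is {\it full} if every $a+$ is
infinite, and {\it well-founded} if every branch is finite. A {\it
tree-map} is a family $(x_a)_{a\in S}$ in a vector space, indexed by a full
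tree, such that $x_\emptyset=0$ and each branch carries only finitely many
non-zero terms. A tree-map in $X^*$ is {\it weak$^*$-null} if
$(x_b)_{b\in a+}$ is a weak$^*$-null sequence for each $a$. The following
are Lemma 3.1 and Theorem 3.3 of \cite{K1}.

\begin{Lem}\label{determine} Given a tree-map $(x_a)$ in a vector space $V$
and a set $A\subset V$, there is a full subtree for which either all or
none of the branch sums $\sum_{a\in\beta}x_a$ belong to $A$.\end{Lem}

\begin{Thm}\label{kalton} Suppose $c>0$ has the following property. For
every weak$^*$-null tree-map $(x_a^*)$ in $X^*$ with
$\sup_a\|\sum_{b\le a}x_b^*\|<\infty$ and every $\epsilon>0$, there is a
full subtree all of whose branches satisfy
$$\Big\|\sum_{a\in\beta}x_a^*\Big\|>c\sum_{a\in\beta}\|x_a^*\|-\epsilon.$$
Then $X$ embeds into $c_0$.\end{Thm}

\section{The universal extension property and trees}

We define arrays and moves by simultaneous transfinite recursion. An {\it
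array} at a point $z\in B$ is a finite, possibly empty, family of moves at
$z$. A {\it move} at $z$ is a sequence
$$M=(z_n,x_n,\A_n)_{n=1}^\infty,$$
where $z_n\to z$ in $B$, $x_n\in X$, and $\A_n$ is a previously defined
array at $z_n$. Thus an array is a countable tree with no infinite branch,
in which finite and infinite branching alternate. A single move is also
regarded as an array.

An array $\A$ is {\it played} as follows. We keep a list of {\it pending}
moves, which initially consists of the moves of $\A$. At each step we take a
pending move, choose an index $n$, record the pair $(z_n,x_n)$, and replace
the move by the moves of $\A_n$. By K\"onig's lemma the list is empty after
finitely many steps. The {\it sum} of the play is the sum of the recorded
vectors $x_n$, and its {\it gain} is the sum of the numbers $z_n(x_n)$. Let
$\Sigma(\A)$ be the set of all possible sums and let $v(\A)$ be the infimum
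of all possible gains. Then
\begin{align*}
\Sigma(\A)&=\sum_{M\in\A}\Sigma(M),&
\Sigma(M)&=\bigcup_n\big(x_n+\Sigma(\A_n)\big),\\
v(\A)&=\sum_{M\in\A}v(M),&
v(M)&=\inf_n\big(z_n(x_n)+v(\A_n)\big).
\end{align*}
The {\it cost} $R(\A)\in[0,\infty]$ is defined by
$$R(\A)=\sum_{M\in\A}R(M),\qquad
R(M)=\max\Big\{\sup_nR(\A_n),\ \sup_{s\in\Sigma(M)}\|s\|\Big\}.$$
For the empty array $\Sigma=\{0\}$ and $v=R=0$. Note that $\|s\|\le R(\A)$
for $s\in\Sigma(\A)$. For $t>0$ we write $t\A$ for the array obtained by
multiplying all the vectors of $X$ occurring in $\A$ by $t$; this multiplies
$\Sigma$, $v$ and $R$ by $t$.

We say that $X$ has the {\it bounded gain property} with constant
$\lambda>0$ if $v(\A)\le\lambda R(\A)$ for every array of finite cost.

\begin{Thm}\label{criterion} A separable Banach space $X$ has (UEP) if and
only if it has the bounded gain property. If the latter holds with constant
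$\lambda$, then there is a $(2\lambda+4)$-selector for every separable
$Y\supset X$.\end{Thm}

\begin{proof} Suppose first that $X$ has (UEP), but that there are arrays
$\A^{(j)}$ of finite cost with $v(\A^{(j)})>jR(\A^{(j)})$ for $j\in\N$.
For each of the countably many arrays and moves $\A$ which occur in them,
define bounded functions on $B$ by
$$h^+_\A(f)=\sup_{s\in\Sigma(\A)}f(s),\qquad
h^-_\A(f)=\inf_{s\in\Sigma(\A)}f(s).$$
Put $c_\A=\frac12(h_\A^++h_\A^-)$ and $w_\A=\frac12(h_\A^+-h_\A^-)$. Then
$w_\A\ge0$ and $|c_\A|+w_\A\le R(\A)$. Let $Y$ be the closed unital
subalgebra of $\ell_\infty(B)$ generated by $X$ and these functions. It is
separable, and we identify it, as an ordered algebra, with a space $C(L)$.
By (UEP) there is a $\lambda$-selector $z\mapsto\mu_z\in C(L)^*$ for some
$\lambda$. We claim that if one of our arrays $\A$ is based at $z$ then
\begin{equation}\label{mass}
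v(\A)\le\int c_\A\,d\mu_z+\int w_\A\,d|\mu_z|+(\lambda-\|\mu_z\|)R(\A).
\end{equation}

We use transfinite induction. Both sides are additive over the moves of
$\A$, so it suffices to treat a move $M=(z_n,x_n,\A_n)$, assuming
(\ref{mass}) for each $\A_n$. Write $\mu_n=\mu_{z_n}$ and $R=R(M)$. Since
$x_n+\Sigma(\A_n)\subset\Sigma(M)$, we have the pointwise inequality
$$|x_n+c_{\A_n}-c_M|\le w_M-w_{\A_n}.$$
As $z_n(x_n)=\int x_n\,d\mu_n$ and $R(\A_n)\le R$, it follows that
\begin{align*}
v(M)&\le\int(x_n+c_{\A_n})\,d\mu_n+\int w_{\A_n}\,d|\mu_n|
+(\lambda-\|\mu_n\|)R\\
&\le\int c_M\,d\mu_n+\lambda R-\int(R-w_M)\,d|\mu_n|.
\end{align*}
Now $\mu_n\to\mu_z$ weak$^*$, and $R-w_M$ is a non-negative element of
$C(L)$. Hence
$$\liminf_{n\to\infty}\int(R-w_M)\,d|\mu_n|\ge\int(R-w_M)\,d|\mu_z|,$$
and (\ref{mass}) holds for $M$. (Lower semicontinuity of the variation is
used in a similar way in the classical estimates for averaging operators
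\cite{D}.) From (\ref{mass}) we get $v(\A^{(j)})\le\lambda R(\A^{(j)})$ for
all $j$, a contradiction.

Conversely, suppose $X$ has the bounded gain property with constant
$\lambda$, and let $Y\supset X$ be separable. Put $\Lambda=2\lambda+4$. For
$z\in B$ and $y\in Y$, call $(x,\A,r)$ an {\it approximant} for $(z,y)$ if
$x\in X$, $\A$ is an array at $z$, $r\ge0$, and
$$R(\A)\le2r,\qquad\|y-x+s\|\le r\quad\text{for all }s\in\Sigma(\A).$$
Define
$$p(z,y)=\inf\{z(x)-v(\A)+\Lambda r\},$$
the infimum being over all approximants. For any approximant we have
$\|x\|\le\|y\|+3r$ and $v(\A)\le2\lambda r$, so that
\begin{equation}\label{coercive}
z(x)-v(\A)+\Lambda r\ge r-\|y\|.
\end{equation}
The empty array shows that $p(z,y)\le\Lambda\|y\|$, and that
$p(z,x)\le z(x)$ for $x\in X$. Approximants can be multiplied by positive
scalars, and they can be added by joining their arrays. Thus $p(z,\cdot)$
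is a finite, $\Lambda$-Lipschitz, sublinear functional on $Y$.

Next we check that $p(\cdot,y)$ is lower semicontinuous. Suppose $z_n\to z$
and $p(z_n,y)<t$ for all $n$. Choose approximants $(x_n,\A_n,r_n)$ for
$(z_n,y)$ with
$$z_n(x_n)-v(\A_n)+\Lambda r_n<t.$$
By (\ref{coercive}) the sequence $(r_n)$ is bounded. Given $\epsilon>0$ we
may pass to a subsequence with $r-\epsilon\le r_n\le r$ for some $r$. Pick
$s\in\Sigma(\A_1)$ and put $x=x_1-s$, so that $\|y-x\|\le r$. After
discarding finitely many terms we have $|z_n(x)-z(x)|<\epsilon$ for all
$n$. Consider the move $M=(z_n,x-x_n,\A_n)$. If $s'\in\Sigma(M)$ then
$y-x+s'\in y-x_n+\Sigma(\A_n)$ for some $n$. Hence $\|y-x+s'\|\le r$ and
$\|s'\|\le2r$. It follows that $(x,M,r)$ is an approximant for $(z,y)$.
Moreover
$$v(M)=\inf_n\big(z_n(x)-z_n(x_n)+v(\A_n)\big)
\ge z(x)-\epsilon-t+\Lambda(r-\epsilon).$$
Therefore $p(z,y)\le t+(\Lambda+1)\epsilon$, as required.

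Let $\Phi(z)$ be the set of linear functionals on $Y$ dominated by
$p(z,\cdot)$. By the Hahn-Banach theorem, $\Phi(z)$ is a non-empty
weak$^*$-compact convex subset of $\Lambda B_{Y^*}$ with support function
$p(z,\cdot)$. Each of its elements extends $z$. We claim that the
set-valued map $\Phi$ is lower semicontinuous. If not, there are $z_n\to z$,
$y^*\in\Phi(z)$, $y_1,\ldots,y_m\in Y$ and $\epsilon>0$ such that no
$\Phi(z_n)$ meets
$$\{\psi\in Y^*:\ |\psi(y_i)-y^*(y_i)|\le\epsilon,\ 1\le i\le m\}.$$
Separation in $\mathbb R^m$ yields $y_n'$ in the absolutely convex hull of
$y_1,\ldots,y_m$ with $p(z_n,y'_n)\le y^*(y'_n)-\epsilon$. If $y$ is a norm
cluster point of $(y_n')$, then
$$\liminf_{n\to\infty}p(z_n,y)\le y^*(y)-\epsilon<p(z,y),$$
which is impossible. Finally $\Lambda B_{Y^*}$, with the weak$^*$ topology,
is affinely homeomorphic to a compact convex subset of $\ell_2$. Michael's
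theorem \cite{M} therefore gives a continuous selection of $\Phi$, and this
is a $\Lambda$-selector.\end{proof}

\section{Subspaces of $c_0$}

If the vectors in a tree are uniformly weakly null, then forking lets us
keep the cost bounded however long the branches are.

\begin{Lem}\label{dilute} Let $X$ have the bounded gain property with
constant $\lambda$. Let $S$ be a well-founded tree in which each $a+$ is
empty or infinite. Suppose $z_a\in B$ for $a\in S$ and $x_a\in B_X$ for
$a\ne\emptyset$. Suppose also that, whenever $a+$ is infinite,
$(z_b)_{b\in a+}$ converges to $z_a$ and $(x_b)_{b\in a+}$ is uniformly
weakly null. Then, with $\beta$ ranging over the branches of $S$,
$$\inf_\beta\sum_{\emptyset\ne b\in\beta}z_b(x_b)\le2\lambda.$$\end{Lem}

\begin{proof} Let $\gamma_a$ be the infimum of
$\sum_{a<b\in\beta}z_b(x_b)$ over the branches through $a$. We show by
transfinite induction that for each $a\in S$ and $0<\epsilon\le1$ there is
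an array $\A$ at $z_a$ with
$$\Sigma(\A)\subset\epsilon B_X,\qquad R(\A)\le2,\qquad v(\A)\ge\gamma_a.$$
The case $a=\emptyset$ gives the lemma.

At a terminal node take the empty array. Otherwise let $\A_b$, for
$b\in a+$, be arrays given by the inductive hypothesis for $\epsilon/2$.
Choose $m$ so that every average of $m$ distinct terms of
$(x_b)_{b\in a+}$ has norm at most $\epsilon/2$. Split $a+$ into infinite
sets $N_1,\ldots,N_m$, and let $\A$ consist of the moves
$$M_j=(z_b,\ m^{-1}x_b,\ m^{-1}\A_b)_{b\in N_j},\qquad 1\le j\le m.$$
Then $R(M_j)\le2/m$ and $v(M_j)\ge\gamma_a/m$. Each element of $\Sigma(\A)$
has the form $m^{-1}\sum_j(x_{b_j}+s_j)$ with $b_j\in N_j$ and
$\|s_j\|\le\epsilon/2$, and so has norm at most $\epsilon$.\end{proof}

We can now prove the converse of Theorem \ref{LPth}. Note that subspaces of
$c_0$ have no $\ell_1$-spreading model.

\begin{Thm}\label{converse} Let $X$ be a separable Banach space with no
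$\ell_1$-spreading model. Then $X$ has (UEP) if and only if $X$ is
isomorphic to a subspace of $c_0$.\end{Thm}

\begin{proof} One direction is Theorem \ref{LPth}. For the other, suppose
$X$ has the bounded gain property with constant $\lambda$, and put
$L=6\lambda+4$. We verify the hypothesis of Theorem \ref{kalton} with
$c=1/L$.

Let $(x_a^*)$ be a weak$^*$-null tree-map with bounded partial sums, and let
$\epsilon>0$. Finitely many applications of Lemma \ref{determine} give
$\rho>0$ and a full subtree $S_1$ whose branches satisfy
$$\rho-\frac\epsilon2\le\Big\|\sum_{a\in\beta}x_a^*\Big\|\le\rho.$$
For $a\in S_1$ put $z_a=\rho^{-1}\sum_{b\le a}x_b^*$. Given $x\in X$, we can
continue from $a$ along a branch of $S_1$ on which
$\sum_{b>a}|x_b^*(x)|$ is as small as we please. Hence $z_a\in B$. Write
$u_b=x_b^*/\rho$. It is enough to find a full subtree of $S_1$ with
$\sum_{b\in\beta}\|u_b\|\le L$ on every branch. If there is none, then Lemma
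\ref{determine}, applied to the tree-map $(\|u_b\|)$, gives a full subtree
$S_2$ with $\sum_{b\in\beta}\|u_b\|>L$ on every branch.

Fix $a\in S_2$ and choose $y_b\in B_X$ with $u_b(y_b)\ge\frac34\|u_b\|$ for
$b\in a+$. Since $X$ does not contain $\ell_1$, Rosenthal's
$\ell_1$-theorem gives a sequence $(b_j)$ of distinct successors such that
$(y_{b_j})$ is weakly Cauchy. We may also arrange that
$u_{b_{j+1}}(y_{b_j})\to0$. The vectors
$x_{b_{j+1}}=\frac12(y_{b_{j+1}}-y_{b_j})$ are weakly null, and along this
sequence
$$z_b(x_b)=z_a(x_b)+u_b(x_b)\ge\tfrac38\|u_b\|-o(1).$$
Using Lemma \ref{uwn} at every node, we obtain a full subtree
$S_3\subset S_2$ and vectors $x_b\in B_X$ such that each
$(x_b)_{b\in a+}$ is uniformly weakly null and
$$z_b(x_b)\ge\tfrac13\|u_b\|-2^{-|b|}\qquad(\emptyset\ne b\in S_3).$$
Stop each branch of $S_3$ at the first node $a$ with
$\sum_{b\le a}\|u_b\|>L$. The resulting tree is well-founded, and Lemma
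\ref{dilute} gives $L/3-1\le2\lambda$. This contradicts the choice of
$L$.\end{proof}

\begin{Cor}\label{type} No infinite-dimensional separable space with
non-trivial type, or with the Banach-Saks property, has (UEP). In particular
every infinite-dimensional separable super-reflexive space has two positions
in $C[0,1]$ which are not related by an automorphism.\end{Cor}

\begin{proof} Such a space has no $\ell_1$-spreading model and contains no
copy of $c_0$. Apply Theorem \ref{converse} and Proposition
\ref{auto}.\end{proof}

Here a position means an isomorphic embedding. Lemma \ref{dilute} also
applies to spaces which contain $\ell_1$.

\begin{Cor} (i) A space with a subsymmetric basis has (UEP) if and only if
it is isomorphic to $c_0$ or $\ell_1$.
\newline (ii) If a separable space $Z$ contains a normalized uniformly
weakly null sequence, then $\ell_1(Z)$ fails (UEP). Thus $\ell_1(c_0)$ and
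$L_1$ fail (UEP).\end{Cor}

\begin{proof} In both parts we apply Lemma \ref{dilute} to the tree of all
sets $a=\{n_1<\cdots<n_k\}$ with $k\le N$.

(i) The spaces $c_0$ and $\ell_1$ have (UEP) by Theorem \ref{LPth} and
\cite{K2}. For the converse, renorm so that the basis $(e_n)$ is normalized,
$1$-unconditional and isometrically equivalent to its subsequences. If it is
not equivalent to the $\ell_1$-basis, it is uniformly weakly null. Let
$\sum_{i\le N}t_ie_i^*\in B$ norm $e_1+\cdots+e_N$. Taking
$z_a=\sum_{i\le k}t_ie^*_{n_i}$ and $x_a=e_{n_k}$ gives
$\|e_1+\cdots+e_N\|\le2\lambda$ for all $N$. So $(e_n)$ is equivalent to the
$c_0$-basis.

(ii) Let $(y_n)$ be the given sequence. Passing to a subsequence, choose
norming functionals $f_n$ for $y_n$ which converge weak$^*$ to some $f$. Then
$u_n=\frac12(f_n-f)$ is weak$^*$-null in $B_{Z^*}$, and we may assume
$u_n(y_n)\ge\frac13$. Let $z_a=(u_{n_1},\ldots,u_{n_k},0,\ldots)$ and let
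$x_a$ be $y_{n_k}$ placed in the $k$th coordinate. Then $N/3\le2\lambda$ for
all $N$, which is absurd. Finally, $L_1\approx\ell_1(L_1)$ and the
Rademacher functions are uniformly weakly null.\end{proof}

\section{Tsirelson's space}

Let $T$ be Tsirelson's space in the form given by Figiel and Johnson
\cite{FJ}; see also \cite{CS}. Let $(G_n)$ be any finite-dimensional spaces
and put $Z=(\sum G_n)_T$. For $x=(x(n))\in Z$ and $E\subset\N$, let $Ex$ be
the restriction of $x$ to $E$, and let $P_k$ be restriction to
$\{1,\ldots,k\}$. The space $Z$ is reflexive, restrictions are contractive,
and
\begin{equation}\label{norm}
\|x\|=\max\Big\{\sup_n\|x(n)\|,\ \frac12\sup\sum_{j=1}^n\|E_jx\|\Big\},
\end{equation}
where the second supremum is over all $n$ and all finite sets
$E_1<\cdots<E_n$ with $n\le\min E_1$. We also use the norms
$$\|x\|_k=\sup\Big\{\sum_{j=1}^l\|E_jx\|:\ l\le k,\ E_1<\cdots<E_l\Big\}.$$
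They satisfy $\|x\|\le\|x\|_k\le k\|x\|$ and $\|Ex\|_k\le\|x\|_k$, and by
(\ref{norm})
\begin{equation}\label{two}
\|x\|_k\le k\|P_kx\|+2\|x\|.
\end{equation}
These norms, and estimates like the next one, are familiar from the
distortion of $T$ (see \cite{OS}).

\begin{Lem}\label{average} Let $k_1<\cdots<k_{m+1}$. Suppose $w_i\in Z$ is
supported on $I_i=(k_i,k_{i+1}]$ and $\|w_i\|_{k_i}\le1$ for $1\le i\le m$.
Then for every $k$,
$$\Big\|\frac2m\sum_{i=1}^mw_i\Big\|_k\le1+\frac{2k}m.$$\end{Lem}

\begin{proof} Put $w=\sum w_i$, and let $m(E)$ be the number of intervals
$I_i$ which meet $E$. We claim that $\|Ew\|\le\frac12(m(E)+1)$. We may
assume $m(E)\ge1$. The first term in (\ref{norm}) is at most $1$. For the
second, take subsets $E_1<\cdots<E_n$ of $E$ with $n\le\min E_1$, and let
$I_{i_0}$ be the first interval which meets their union. Then
$\frac12\sum_j\|E_jw_{i_0}\|\le\|w_{i_0}\|\le1$. For $i>i_0$ we have
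$n\le k_i$, so that $\frac12\sum_j\|E_jw_i\|\le\frac12$. The claim follows.
If now $E_1<\cdots<E_l$ are arbitrary and $l\le k$, then
$\sum_jm(E_j)\le m+k$. Hence $\|w\|_k\le\frac m2+k$.\end{proof}

From now on $X$ is a subspace of $Z$. We introduce a variant of the Szlenk
derivation. If $F\subset B$ is closed and $r>0$, let $D_rF$ be the set of
$z\in F$ with the following property: for every open neighborhood $V$ of
$z$, every $k\in\N$ and every $\epsilon>0$, there exist $z'\in F\cap V$ and
$x\in X$ such that
$$\|x\|_k\le1,\qquad\|P_kx\|<\epsilon,\qquad z'(x)>r-\epsilon.$$
Then $D_rF$ is a closed subset of $F$, and $D_2B=\emptyset$. We write
$D_r^m$ for the $m$th iterate, with $D_r^0F=F$. It is important that no
constant is lost in the next lemma.

\begin{Lem}\label{double} $\bigcap_{m}D_r^mF\subset D_{2r}F$.\end{Lem}

\begin{proof} Let $z$ belong to the intersection and let $V,k,\epsilon$ be
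given. Fix $m\in\N$ and $\eta>0$, and put $z_0=z$, $k_1=k$. For
$1\le i\le m$ we choose $z_i\in V\cap D_r^{m-i}F$, $x_i\in X$ and
$k_{i+1}>k_i$ so that, with $w_i$ the restriction of $x_i$ to
$(k_i,k_{i+1}]$,
$$\|x_i\|_{k_i}\le1,\qquad\|x_i-w_i\|_k<\eta,\qquad
z_i(x_j)>r-\eta\quad(j\le i).$$
This is possible because $z_{i-1}\in D_r(D_r^{m-i}F)$, and the set of
$z'\in V$ with $z'(x_j)>r-\eta$ for all $j<i$ is an open neighborhood of
$z_{i-1}$. Put $x=\frac2m\sum x_i$. By Lemma \ref{average},
$$\|x\|_k\le1+\frac{2k}m+2\eta,\qquad\|P_kx\|\le2\eta,\qquad
z_m(x)>2r-2\eta.$$
If $m$ is large and $\eta$ is small, then $z_m$ and $x/(1+2k/m+2\eta)$ are
as required.\end{proof}

We use Lemma \ref{double} to stratify $B$. For finite sequences $\tau$ of
non-negative integers, of length $|\tau|$, define closed sets by
$$F_\emptyset=B,\qquad F_{\tau^\frown i}=D^{\,i}_{2^{-|\tau|}}F_\tau.$$
Each $z\in B$ receives an {\it address}
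$\alpha(z)=(\alpha_1(z),\alpha_2(z),\ldots)$, all of whose initial segments
$\tau=\alpha(z)|k$ satisfy
\begin{equation}\label{address}
z\in F_\tau\setminus D_{2^{1-k}}F_\tau.
\end{equation}
Indeed (\ref{address}) holds for $k=0$. If it holds for $\tau$, then by
Lemma \ref{double} there is a largest $i$ with $z\in F_{\tau^\frown i}$. We
set $\alpha_{k+1}(z)=i$, and (\ref{address}) holds for $\tau^\frown i$.

Fix a free ultrafilter $\U$ on $\N$. We say that a statement holds for {\it
most} $n$ if it holds on a member of $\U$.

\begin{Lem}\label{strata} Suppose $z_n\to z$ in $B$ and
$\alpha(z_n)|k=\alpha(z)|k$ for most $n$. Then:
\newline (i) $\alpha_{k+1}(z_n)\le\alpha_{k+1}(z)$ for most $n$.
\newline (ii) If $(u_n)$ is bounded in $X$ and weakly null along $\U$, then
$$\lim_\U z_n(u_n)\le2^{2-k}\lim_\U\|u_n\|.$$\end{Lem}

\begin{proof} Let $\tau=\alpha(z)|k$ and $i=\alpha_{k+1}(z)$. The closed set
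$F_{\tau^\frown(i+1)}$ does not contain $z$, and this gives (i).

By (\ref{address}) there are a neighborhood $V$ of $z$, an integer $l$ and
$\epsilon>0$ such that $z'(x)\le2^{1-k}$ whenever $z'\in F_\tau\cap V$,
$x\in X$, $\|x\|_l\le1$ and $\|P_lx\|<\epsilon$. Let
$\delta>\lim_\U\|u_n\|$. Since $\lim_\U\|P_lu_n\|=0$, (\ref{two}) shows that
for most $n$ we may take $z'=z_n$ and $x=u_n/(2\delta)$. This gives
(ii).\end{proof}

\begin{Thm}\label{tsirelson} Let $(G_n)$ be finite-dimensional spaces and
let $X$ be a subspace of $(\sum G_n)_T$. Then $X$ has the bounded gain
property with constant $65$. Consequently, if $Y\supset X$ is separable,
every operator $U:X\to C(K)$ has an extension to $Y$ of norm at most
$134\|U\|$.\end{Thm}

\begin{proof} Let $\A$ be an array at $z_0$ with $R=R(\A)<\infty$, and let
$\eta>0$. We shall construct a play with gain at most $65R+38\eta$.

We begin by centering. For the arrays $\A'$ and moves $M=(z_n,x_n,\A_n)$
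occurring in $\A$, define by transfinite induction
$$\bar s(\A')=\sum_{M\in\A'}\bar s(M),\qquad
\bar s(M)=\text{weak-}\lim_\U\big(x_n+\bar s(\A_n)\big).$$
The limits exist by reflexivity, since inductively $\bar s(\A')$ lies in the
weak closure of the bounded set $\Sigma(\A')$. In particular
$\|\bar s(\A)\|\le R$. To the move $M$ we attach the bounded sequence
$$u_n=x_n+\bar s(\A_n)-\bar s(M),$$
which is weakly null along $\U$.

Consider any play of $\A$. From now on $t$ indexes its steps. Let $M_t$ be
the move played at step $t$, let $z_t^-$ be its base point, and let
$z_t,x_t,u_t$ be the terms chosen. At step $t$ the sum of $\bar s(M)$ over
the pending moves changes by $u_t-x_t$. The sum of the values of the base
points at these vectors changes by
$z_t(u_t)-z_t(x_t)+(z_t-z_t^-)(\bar s(M_t))$. Both sums vanish at the end of
the play. Therefore
\begin{equation}\label{sums}
\Big\|\sum_tu_t\Big\|=\Big\|\sum_tx_t-\bar s(\A)\Big\|\le2R
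\end{equation}
and
\begin{equation}\label{gain}
\sum_tz_t(x_t)=z_0(\bar s(\A))+\sum_tz_t(u_t)
+\sum_t(z_t-z_t^-)(\bar s(M_t)).
\end{equation}

Next we classify the moves. A move $(z_n,x_n,\A_n)$ at $z$ is {\it free} if,
for each $k$, we have $\alpha(z_n)|k=\alpha(z)|k$ for most $n$. In this case
$\lim_\U z_n(u_n)\le0$ by Lemma \ref{strata} (ii). Otherwise let $k\ge0$ be
the largest integer for which this holds, and call $\sigma=\alpha(z)|(k+1)$
the {\it label} of the move. Lemma \ref{strata} (ii) then gives
$$\lim_\U z_n(u_n)\le2^{3-|\sigma|}\lim_\U\|u_n\|.$$
Order the finite sequences lexicographically, a proper initial segment being
smaller than its extensions. Say that a point of $B$ is {\it below} $\sigma$
if the initial segment of its address of length $|\sigma|$ is smaller than
$\sigma$. By Lemma \ref{strata} (i), if a move has label $\sigma$ then $z_n$
is below $\sigma$ for most $n$. Also, any label of a move based at a point
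below $\sigma$ is smaller than $\sigma$.

We now describe the play. It alternates between two phases.

(a) As long as some pending move is free, we play it. If phase (b) has
already occurred, most recently with label $\sigma$, we choose $n$ so that
the addresses of $z_n$ and of the base point agree in the first $|\sigma|$
places.

(b) When no pending move is free, let $\sigma$ be the largest label of a
pending move. The moves pending at this moment with label $\sigma$ form a
{\it batch}. We play them one after another, each time choosing $n$ so that
$z_n$ is below $\sigma$. Then we return to (a).

Every move which becomes pending during a batch with label $\sigma$, or
during the following phase (a), is based at a point below $\sigma$. The
other pending moves have labels smaller than $\sigma$. Hence the labels of
successive batches are strictly decreasing.

At each step the conditions above hold for most $n$, so we may impose
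finitely many further conditions which hold for most $n$. Put
$\eta_t=2^{-t}\eta$, and write $\sigma_t$ for the label of $M_t$, if it has
one. We arrange that:
\begin{enumerate}
\item $|(z_t-z_t^-)(\bar s(M_t))|<\eta_t$;
\item $z_t(u_t)\le\eta_t$ if $M_t$ is free, and
$z_t(u_t)\le2^{3-|\sigma_t|}\|u_t\|+\eta_t$ otherwise;
\item there are finite intervals $I_1<I_2<\cdots$ such that $w_t=I_tu_t$
satisfies $\|u_t-w_t\|<\eta_t$;
\item if $M_t$ belongs to a batch, then $\min I_t$ is at least the size of
that batch, and exceeds every entry of $\sigma_t$ by at least $2$.
\end{enumerate}
Conditions (3) and (4) can be met because $\lim_\U\|P_ku_n\|=0$ for every
$k$.

For a finite sequence $\tau$, let $b_\tau$ be the sum of the $w_t$ with
$\sigma_t=\tau$. Let $W_\tau$ be the sum of the $w_t$ such that $\tau$ is an
initial segment of $\sigma_t$, equality being allowed. At most one batch has
label $\tau$, so (4) and (\ref{norm}) give
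$$\|b_\tau\|\ge\frac12\sum_{\sigma_t=\tau}\|w_t\|.$$
We claim also that
\begin{equation}\label{recursion}
\|W_\tau\|\ge\frac12\sum_i\|W_{\tau^\frown i}\|+\frac12\|b_\tau\|.
\end{equation}
This is trivial if no $\sigma_t$ properly extends $\tau$. Otherwise let
$i_0$ be the largest $i$ such that $\tau^\frown i$ is an initial segment of
some $\sigma_t$. Since the labels decrease,
$$W_\tau=W_{\tau^\frown i_0}+W_{\tau^\frown(i_0-1)}+\cdots
+W_{\tau^\frown0}+b_\tau$$
is a sum of at most $i_0+2$ successive blocks. The first step which
contributes to it has $i_0$ as an entry of its label. By (4), all these
blocks are therefore supported in $[i_0+2,\infty)$, and (\ref{recursion})
follows from (\ref{norm}).

Let $\sum'$ denote summation over the steps at which a labelled move is
played. Iterating (\ref{recursion}), and then using (3), (\ref{sums}) and
the contractivity of restrictions, we obtain
$${\sum}'\,2^{-|\sigma_t|-2}\|w_t\|\le\|W_\emptyset\|
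\le\Big\|\sum_tw_t\Big\|\le2R+\eta.$$
Since $|\sigma_t|\ge1$, conditions (2) and (3) now give
$$\sum_tz_t(u_t)\le{\sum}'\,2^{3-|\sigma_t|}\|w_t\|+5\eta\le64R+37\eta.$$
By (\ref{gain}) and (1), the gain of the play is at most $65R+38\eta$. Thus
$v(\A)\le65R$, and the last assertion follows from Theorem
\ref{criterion}.\end{proof}

Combining this with Proposition \ref{auto} we have:

\begin{Cor} If $X_1$ and $X_2$ are subspaces of $C[0,1]$ which are
isomorphic to a subspace of Tsirelson's space, then every isomorphism of
$X_1$ onto $X_2$ extends to an automorphism of $C[0,1]$.\end{Cor}

\noindent{\it Remark.} The dual space $T^*$ fails (UEP) by Theorem
\ref{converse}, since it is reflexive and has no $\ell_1$-spreading model.
So (UEP) does not pass to duals, even among reflexive spaces. We do not know
whether every reflexive space with (UEP) is asymptotically $\ell_1$.

\medskip

\noindent{\it Remark.} Tsirelson's space has appeared before in this circle
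of ideas, as a quotient rather than as a subspace. It is shown in
\cite{CCKY} that operators into $C(\omega^\omega)$ extend from the kernel of
a quotient map $\ell_1\to T$. There the range cannot be replaced by
$C[0,1]$, by Theorem 5.1 of \cite{K1}, because $T$ fails the Schur property.
In Theorem \ref{tsirelson} no restriction on $K$ is needed.

\end{document}
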